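# A short proof of the central limit theorem for linear spectral statistics in random effects models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie and Johnstone proved a central limit theorem, with explicit bias and covariance, for linear spectral statistics of Gaussian sample covariance matrices with several levels of variation. We give a proof in two steps. An exact identity for inverse characteristic polynomials gives the bias, the covariance and the normality of polynomial statistics in one computation. A comparison with a model of twice the size then extends the result to general test functions. The proof applies to arbitrary bounded column covariances and to $C^4$ test functions.

## 1. Introduction

### 1.1 The theorem

Fix $\tau,\gamma>0$. Let $x_1,\dots,x_N$ be independent standard Gaussian vectors in $\mathbb R^n$, and put

$$B=\frac1N\sum_{j=1}^N T_j^{1/2}x_jx_j^TT_j^{1/2},\qquad 0\preceq T_j\preceq\tau I,\qquad n\le\gamma N .$$

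Thus $B=\sum_j y_jy_j^T$, where the $y_j\sim\mathcal N(0,C_j)$ are independent and $C_j=T_j/N$. We consider any sequence of such models with $N\to\infty$, and set $\mathcal I=[0,\tau(1+\sqrt\gamma)^2]$.

The centering is defined by the usual equations

$$M(z)=\Big(\sum_j b_j(z)C_j-zI\Big)^{-1},\qquad b_j=\frac1{1+\delta_j},\qquad \delta_j=\operatorname{Tr}C_jM. \tag{1}$$

They have a unique solution in which each $\delta_j$ is the Stieltjes transform of a finite positive measure on $[0,\infty)$ [WCDS, Theorem 1]. The *deterministic equivalent* is the measure $\rho$ of mass $n$ with $\int(x-z)^{-1}d\rho(x)=\operatorname{Tr}M(z)$; see also [FJ, Theorem 1.2]. Put

$$S(f)=\operatorname{Tr}f(B)-\int f\,d\rho .$$

For large $z,w$, define an $N\times N$ matrix $A$ and three functions by

$$A_{ij}(z,w)=b_j(z)b_j(w)\operatorname{Tr}\big[C_iM(z)C_jM(w)\big],\qquad L=-\log\det(I-A)=\sum_{q\ge1}\frac{\operatorname{Tr}A^q}{q},$$

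$$\mu(z)=\frac12\frac{d}{dz}\big[L(z,z)\big],\qquad \sigma^2(z,w)=\partial_z\partial_wL(z,w).$$

Transposition shows that $A(z,w)=A(w,z)$. With positively oriented contours around $\mathcal I$, let

$$\Gamma(f)=-\frac1{2\pi i}\oint f(z)\mu(z)\,dz,\qquad \Lambda(f,g)=-\frac1{2\pi^2}\oint\!\!\oint f(z)g(w)\sigma^2(z,w)\,dz\,dw. \tag{2}$$

**Theorem 1.** *The measure $\rho$ is supported in $\mathcal I$. The functions $\mu$ and $\sigma^2$ extend holomorphically to $\mathbb C\setminus\mathcal I$ and $(\mathbb C\setminus\mathcal I)^2$. Let $f_1,\dots,f_l$ be real functions, analytic on an open interval containing $\mathcal I$. Put $\mathbf S_n=(S(f_i))_i$, $\Gamma_n=(\Gamma(f_i))_i$ and $\Lambda_n=(\Lambda(f_i,f_j))_{ij}$.*

*(a) The sequences $\Gamma_n$ and $\Lambda_n$ are bounded, and for every $u\in\mathbb R^l$,*

$$\mathbb E e^{iu^T\mathbf S_n}-e^{iu^T\Gamma_n-u^T\Lambda_nu/2}\to0 .$$

*(b) If $\liminf\lambda_{\min}(\Lambda_n)>0$, then $\Lambda_n^{-1/2}(\mathbf S_n-\Gamma_n)\Rightarrow\mathcal N(0,I_l)$.*

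*Both statements also hold for functions that are only $C^4$ near $\mathcal I$, with $\Gamma$ and $\Lambda$ extended by continuity.*

The main theorem of Xie and Johnstone [XJ] is the case $T_j=\sum_{r=1}^k l_{jr}^2\Sigma_r$, with $|l_{jr}|\le s_L$, $\|\Sigma_r\|\le s_\Sigma^2$ and $c<n/N<C$. Take $\tau=ks_L^2s_\Sigma^2$ and $\gamma=C$. Then $\mathcal I$ lies in their interval $[0,k^2(1+\sqrt C)^2s_L^2s_\Sigma^2]$, and $S(f)$ is their $\int f\,dG_n$. Two points about their printed statement need care.

* It leaves the nondegeneracy in (b) implicit. Their proof uses it, since it discards additive $o_P(1)$ terms before normalizing. Without some such hypothesis the statement is false (Section 7). Part (a) needs none.
* Their mean and covariance are given by linear systems. Section 6 shows that, once three slips in the printed formulas are corrected, their mean equals ours and their covariance equals ours up to $O(1/N)$. So Theorem 1 holds with their $\Gamma_n$ and $\Lambda_n$ as well.

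### 1.2 Earlier work and what is new

Bai and Silverstein [BS] treated $T_j\equiv T$, and Bai, Li and Pan [BLP] treated separable covariances. For the $k$-level model with noncommuting $\Sigma_r$, the only proof I know is that of [XJ]. It uses truncation, a martingale CLT, leave-one-out and leave-two-out resolvent expansions, tightness, and a separate expansion for the bias. It also takes first-order convergence from the free probability analysis of [FJ].

Hazarika and Paul [HP] recently allowed non-Gaussian entries when the components are simultaneously diagonalizable, again by the martingale and resolvent method. General Gaussian tools such as [Ch] give normality about the exact mean and variance, but do not compute these. A log-determinant formula for the variance appears in [HLN], for $f(x)=\log(x+t)$ and a variance profile.

**The contribution here is the proof in Sections 3–5.** It uses no martingales, no truncation of entries, no random resolvents, no free probability and no stability estimate for (1). Its only asymptotic computation is the classical CLT for Gaussian quadratic forms. It also gives more than [XJ]: arbitrary $T_j$, $C^4$ test functions, a smaller interval, and one function $L$ that yields both the bias and the covariance.

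Several ideas are borrowed.

* Exchanging two Gaussian integrals is the classical source of dualities for characteristic polynomials [F] and of replica calculations such as [MSS].
* Interpolating between a system and two independent halves is due to Guerra and Toninelli [GT]. Related interpolations for random matrices appear in [CGP, BBvH].
* Extension from polynomials by a Poincaré inequality is used in [AZ], and the Fourier approach to linear statistics in [LP].

## 2. Standard tools

Constants $K$ and $O(\cdot)$ depend only on $\tau$, $\gamma$ and fixed data such as degrees and intervals. We write $\|\cdot\|_2$ for the $L^2(\mathbb P)$ norm.

Let $Y$ have independent centered Gaussian columns $y_j$ with covariances $C_j\preceq(\tau/N)I$. Let $F(Y)$ be smooth, with polynomially bounded derivatives. We use the Poincaré inequality and, when the $C_j$ depend affinely on a parameter $\lambda$, the Gaussian interpolation formula (see [PS, BBvH]):

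$$\operatorname{Var}F\le\frac\tau N\,\mathbb E\|\nabla F\|_{\rm HS}^2,\qquad \frac d{d\lambda}\mathbb EF=\frac12\sum_j\mathbb E\operatorname{Tr}\big(\dot C_j\nabla^2_{y_j}F\big). \tag{3}$$

We also need a norm bound. Adding a suitable independent centered matrix to the $n\times N$ matrix $Y$ makes its entries i.i.d. $\mathcal N(0,\tau/N)$. A standard Gaussian $n\times N$ matrix has expected norm at most $\sqrt n+\sqrt N$ [DS]. So Jensen's inequality gives $\mathbb E\|Y\|\le\sqrt\tau(1+\sqrt\gamma)$. Since $\|Y\|$ is a $\sqrt{\tau/N}$-Lipschitz function of the $x_j$, Gaussian concentration [DS] gives

$$\mathbb P\big(\|Y\|>\sqrt\tau(1+\sqrt\gamma)+s\big)\le e^{-Ns^2/(2\tau)} .$$

As $B=YY^T$, it follows that

$$\|\operatorname{Tr}g(B)\|_2\to0\quad\text{as }N\to\infty \tag{4}$$

for every polynomially bounded $g$ that vanishes near $\mathcal I$.

## 3. Polynomial test functions

Put $t=-1/z$ and $Q=-zM$. Then (1) becomes

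$$Q=\Big(I+t\sum_jb_jC_j\Big)^{-1},\qquad b_j\,(1+t\operatorname{Tr}C_jQ)=1. \tag{5}$$

By the implicit function theorem, $b_j$ and $Q$ are analytic at $t=0$, where they equal $1$ and $I$. Equation (5) determines their Taylor coefficients recursively. For any scalars $\beta_j$ and any matrix $P$,

$$\Big\|\sum_j\beta_jC_j\Big\|\le\tau\max_j|\beta_j|,\qquad |\operatorname{Tr}C_jP|\le\gamma\tau\|P\|.$$

By induction, each Taylor coefficient of $b_j$, $Q$ and $Q^{1/2}$ is therefore $O(1)$ in norm. Write

$$\operatorname{Tr}Q=\sum_{d\ge0}m_dz^{-d},\qquad L(z,w)=\sum_{d,e\ge1}L_{de}z^{-d}w^{-e},\qquad S_d=\operatorname{Tr}B^d-m_d .$$

The coefficients of $A_{ij}$ are $O(1/N)$, so $L_{de}=O(1)$. For polynomials, we define $\Gamma$ and $\Lambda$ by (2) on large circles. This gives

$$\Gamma(x^m)=\frac m2\sum_{d+e=m}L_{de},\qquad \Lambda(x^d,x^e)=2de\,L_{de}. \tag{6}$$

### 3.1 An exact identity

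Let

$$\Phi(t)=\log\det\Big(I+t\sum_jb_jC_j\Big)+\sum_j(b_j-1-\log b_j).$$

By (5), the partial derivative of this expression in each $b_j$ vanishes. Hence $t\Phi'(t)=n-\operatorname{Tr}Q$. Since $\Phi(0)=0$, we get the expansion

$$X(t):=\log\det(I+tB)-\Phi(t)=-\sum_{d\ge1}\frac{(-t)^d}{d}S_d. \tag{7}$$

Fix $p\ge1$ and small $t_1,\dots,t_p\ge0$. A subscript $a$ denotes evaluation at $t_a$. Let $g=(g_1,\dots,g_p)$ be standard Gaussian in $(\mathbb R^n)^p$ and independent of $B$. Put $v_a=Q_a^{1/2}g_a$ and $V=[v_1,\dots,v_p]$. Define the $p\times p$ matrices

$$Z_j=V^TC_jV-\mathbb E\,V^TC_jV,\qquad W_j=\operatorname{diag}(t_ab_{ja})\,Z_j .$$

**Lemma 2.**

$$\mathbb E\exp\Big(-\frac12\sum_{a=1}^pX(t_a)\Big)=\mathbb E\exp\Big(\frac12\sum_{j=1}^N\big[\operatorname{Tr}W_j-\log\det(I+W_j)\big]\Big). \tag{8}$$

*Proof.* Start from $\det(I+tB)^{-1/2}=(2\pi)^{-n/2}\int e^{-v^T(I+tB)v/2}dv$. Write the integral as an expectation over $v\sim\mathcal N(0,Q)$ and multiply by $e^{\Phi(t)/2}$. The factors $\det Q$ cancel, leaving

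$$e^{-X(t)/2}=\mathbb E_v\prod_j b_j^{-1/2}\,e^{[b_j(1+t\,v^TC_jv)-1]/2}\,e^{-t(v^Ty_j)^2/2}.$$

Multiply these identities for $t_1,\dots,t_p$ and integrate over the $y_j$ first. All integrands are positive, and

$$\mathbb E_{y_j}e^{-\sum_at_a(v_a^Ty_j)^2/2}=\det\big(I+\operatorname{diag}(t_a)V^TC_jV\big)^{-1/2}.$$

The $j$th factor thus becomes $(\det D_j)^{-1/2}e^{\operatorname{Tr}(D_j-I)/2}$, where

$$D_j=\operatorname{diag}(b_{ja})\big(I+\operatorname{diag}(t_a)V^TC_jV\big).$$

Equation (5) says exactly that $\mathbb ED_j=I$. Hence $D_j=I+W_j$. ∎

### 3.2 Reading off the cumulants

**Proposition 3.** *Up to errors $O(N^{-1/2})$, we have $\mathbb ES_d=\Gamma(x^d)$ and $\operatorname{Cov}(S_d,S_e)=\Lambda(x^d,x^e)$, and every joint cumulant $\kappa(S_{d_1},\dots,S_{d_q})$ with $q\ge3$ vanishes.*

*Proof.* For a fixed model and small $t_a\ge0$, we may differentiate (8) under both expectations any number of times. On the left, the derivatives of the integrand are bounded by polynomials in the $y_j$. On the right, $\det(I+W_j)\ge\prod_ab_{ja}$, so they are bounded by polynomials in $g$ times $e^{|g|^2/4}$.

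Thus (8) is an identity of formal power series in $t_1,\dots,t_p$, and we work with such series from now on. We call a series $O(N^{-\alpha})$ if each fixed coefficient is $O(N^{-\alpha})$ in every $L^s$ with $s<\infty$, uniformly in $j$. Each coefficient below involves only boundedly many terms of the series for $\exp$ and $\log$.

*Step 1: the exponent is nearly quadratic.* Each coefficient of an entry of $\sqrt N Z_j$ has the form

$$N^{-1/2}(g^TPg-\operatorname{Tr}P),\qquad P=P^T\in\mathbb R^{np\times np},\quad\|P\|=O(1). \tag{9}$$

For $q\ge2$, the $q$th cumulant of (9) is $2^{q-1}(q-1)!\,N^{-q/2}\operatorname{Tr}P^q=O(N^{1-q/2})$. Joint cumulants obey the same bound, by polarization. So joint moments of variables (9) are $O(1)$, and they differ by $O(N^{-1/2})$ from those of centered Gaussians with the same covariances.

In particular $W_j=O(N^{-1/2})$, and $W_j$ has no constant term. Expanding the logarithm, the exponent on the right of (8) is $R+O(N^{-1/2})$, where

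$$R=\frac14\sum_j\operatorname{Tr}W_j^2=\sum_{a\le c}\frac{1}{2(1+\mathbf 1_{a=c})}\sum_jt_at_c\,b_{ja}b_{jc}\,(Z_j)_{ac}^2=O(1).$$

Hence the right side of (8) is $\mathbb Ee^R+O(N^{-1/2})$.

*Step 2: Gaussian replacement.* A coefficient of $R^q$ is an average over $j_1,\dots,j_q$ of boundedly many products of variables (9), with bounded weights. By Step 1, replacing these variables by Gaussians with the same covariances changes $\mathbb Ee^R$ by $O(N^{-1/2})$. The covariances satisfy

$$\mathbb E\,(Z_i)_{ac}(Z_j)_{ac}=(1+\mathbf 1_{a=c})\operatorname{Tr}(C_iQ_aC_jQ_c).$$

Different pairs $a\le c$ are uncorrelated, by independence of the $g_a$ and the symmetries $g_a\mapsto-g_a$. After the replacement they are independent.

For $\zeta\sim\mathcal N(0,\Sigma)$ and small symmetric $H$, we have $\mathbb Ee^{\zeta^TH\zeta/2}=\det(I-\Sigma H)^{-1/2}$. Order by order in $H$, Wick's formula makes this a polynomial identity in the entries of $\Sigma$ and $H$. It therefore applies to our series. For the pair $(a,c)$, the matrix $\Sigma H$ is $A(z_a,z_c)$, because $M=tQ$.

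So (8) equals $\exp\big(\frac12\sum_{a\le c}L(z_a,z_c)\big)+O(N^{-1/2})$. Taking logarithms,

$$\log\mathbb E\,e^{-\frac12\sum_aX(t_a)}=\frac14\sum_aL(z_a,z_a)+\frac14\sum_{a,c}L(z_a,z_c)+O(N^{-1/2}). \tag{10}$$

*Step 3: comparing coefficients.* Put $\theta_d=\frac1{2d}\sum_a(-t_a)^d$. By (7), $-\frac12\sum_aX(t_a)=\sum_d\theta_dS_d$. So (10) reads

$$\sum_{q\ge1}\frac1{q!}\sum_{d_1,\dots,d_q}\kappa(S_{d_1},\dots,S_{d_q})\,\theta_{d_1}\cdots\theta_{d_q}=\sum_{d,e}L_{de}\Big(\frac{d+e}2\,\theta_{d+e}+de\,\theta_d\theta_e\Big)+O(N^{-1/2}).$$

Given $d_1,\dots,d_q$, choose $p=d_1+\dots+d_q$ and take the homogeneous part of degree $p$. The first $p$ power sums in $p$ variables are algebraically independent. So the monomials in the $\theta_d$ that occur are linearly independent polynomials, and they do not depend on $N$. Compare their coefficients and use (6). ∎

## 4. A uniform bound by doubling

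The *double* of a model has dimensions $(2n,2N)$ and uses each column covariance $\frac12(C_j\oplus C_j)$ twice. It has the same $\tau$ and $\gamma$. Its equations (1) are solved by $M\oplus M$ and the same $b_j$. Its matrix $A$ is $A\otimes\frac12\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$.

Thus *doubling multiplies each $m_d$ by $2$ and leaves $L$, $\Gamma$ and $\Lambda$ unchanged.* Let $B^{(m)}$ be the random matrix after $m$ doublings, and let $S^{(m)}$ be its centered statistic.

**Proposition 4.** *The measure $\rho$ is supported in $\mathcal I$. If $f\in C^4(\mathbb R)$ is supported in a fixed compact interval, then*

$$\|S(f)\|_2\le K\|f\|_{C^4}.$$

*Proof.* For $\lambda\in[0,1]$, let $B_\lambda=YY^T$, where $Y$ has $2N$ independent centered Gaussian columns with covariances

$$\tfrac12\big[(1\pm\lambda)C_j\oplus(1\mp\lambda)C_j\big],\qquad j=1,\dots,N.$$

Then $B_0$ is the double of $B$, and $B_1$ is the direct sum of two independent copies of $B$.

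Let $U(s)=e^{isB_\lambda}$, a symmetric unitary matrix. Duhamel's formula is

$$dU(s)=i\int_0^sU(r)\,(dB_\lambda)\,U(s-r)\,dr .$$

For deterministic $P$ it gives $\|\nabla_Y\operatorname{Tr}PU(s)\|_{\rm HS}\le2|s|\,\|P\|\,\|Y\|_{\rm HS}$. Since $\mathbb E\|Y\|_{\rm HS}^2\le2\gamma\tau N$, the Poincaré inequality yields

$$\operatorname{Var}\operatorname{Tr}PU(s)\le Ks^2\|P\|^2. \tag{11}$$

The same bound holds with $B$ in place of $B_\lambda$.

Let $F=\operatorname{Tr}U(\xi)$. Consider one column $y$, whose covariance has derivative $\dot C=\pm\frac12(C_j\oplus-C_j)$. We have $\nabla_yF=2i\xi U(\xi)y$. Differentiating again by Duhamel's formula,

$$\tfrac12\operatorname{Tr}(\dot C\nabla_y^2F)=i\xi\operatorname{Tr}\dot CU(\xi)-\xi\int_0^\xi\Big[\operatorname{Tr}\big(\dot CU(s)\big)\,y^TU(\xi-s)y+y^TU(\xi-s)\dot CU(s)y\Big]ds. \tag{12}$$

Swapping the two halves of $\mathbb R^{2n}$ preserves the law of $B_\lambda$ and changes the sign of $\dot C$. Hence $\mathbb E\operatorname{Tr}\dot CU(s)=0$. As $\|\dot C\|\le\tau/N$, (11) then gives $\|\operatorname{Tr}\dot CU(s)\|_2\le K|s|/N$. Also $\mathbb E|y|^4\le3(\gamma\tau)^2$.

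By Cauchy–Schwarz, the expectation of (12) has modulus at most $K(1+|\xi|)^3/N$. Sum over the $2N$ columns and integrate over $\lambda$ using (3):

$$\big|\mathbb E\operatorname{Tr}e^{i\xi B^{(1)}}-2\,\mathbb E\operatorname{Tr}e^{i\xi B}\big|\le K(1+|\xi|)^3 .$$

This applies to each $B^{(m)}$ with the same $K$. So the functions $\varphi_m(\xi)=2^{-m}\mathbb E\operatorname{Tr}e^{i\xi B^{(m)}}$ satisfy

$$|\varphi_{m+1}(\xi)-\varphi_m(\xi)|\le2^{-m}K(1+|\xi|)^3. \tag{13}$$

By Lévy's continuity theorem, the measures with Fourier transforms $\varphi_m$ converge weakly to a measure of mass $n$. By (4), this limit is supported in $\mathcal I$, and its $d$th moment is $\lim_m2^{-m}\mathbb E\operatorname{Tr}(B^{(m)})^d$. Proposition 3 gives $\mathbb E\operatorname{Tr}(B^{(m)})^d=2^mm_d+O(1)$, so that moment is $m_d$. The Stieltjes transform of the limit therefore agrees with $\operatorname{Tr}M$ near infinity, and the limit is $\rho$.

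Summing (13) and using (11) for $B$, we obtain

$$\Big\|\operatorname{Tr}e^{i\xi B}-\int e^{i\xi x}d\rho(x)\Big\|_2\le K(1+|\xi|)^3 .$$

Fourier inversion, Cauchy–Schwarz and Plancherel's theorem now give

$$\|S(f)\|_2\le K\int|\hat f(\xi)|(1+|\xi|)^3d\xi\le K\Big(\int|\hat f(\xi)|^2(1+|\xi|)^8d\xi\Big)^{1/2}\le K\|f\|_{C^4}.\qquad∎$$

In particular, $S_d=S(x^d)$.

## 5. Proof of Theorem 1

Let $J$ be any compact interval with $\mathcal I$ in its interior. Let $\chi$ be a smooth cutoff supported in the interior of $J$ and equal to $1$ near $\mathcal I$.

**The functionals $\Gamma$ and $\Lambda$.** Fix a model and a real polynomial $P$. Doubling preserves $\Gamma$ and $\Lambda$, so Proposition 3 gives

$$\Gamma(P)=\lim_m\mathbb ES^{(m)}(P),\qquad\Lambda(P,P)=\lim_m\operatorname{Var}S^{(m)}(P)\ge0 .$$

By (4) we may replace $P$ by $\chi P$ in these limits. Proposition 4 then gives

$$\Gamma(P)^2+\Lambda(P,P)\le K\|P\|_{C^4(J)}^2. \tag{14}$$

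Polynomials are dense in $C^4(J)$. So $\Gamma$ and $\Lambda$ extend to $C^4(J)$, with bounds uniform over all models. The extensions for different $J$ are consistent.

Let $r_z(x)=(x-z)^{-1}$. Since $J$ is arbitrary, $\Gamma(r_z)$ and $\frac12\Lambda(r_z,r_w)$ are holomorphic for $z,w\notin\mathcal I$. By (6) and $r_z=-\sum_dx^dz^{-d-1}$, they equal $\mu(z)$ and $\sigma^2(z,w)$ near infinity. This gives the holomorphic extensions.

If $f$ is analytic near $\mathcal I$, Cauchy's formula $f=-\frac1{2\pi i}\oint f(z)r_z\,dz$ holds in $C^4(J)$ for $J$ close enough to $\mathcal I$. So on analytic functions the extended functionals are given by (2).

**Convergence.** By linearity, part (a) amounts to showing, for each real $f$ that is $C^4$ on $J$, that

$$\Delta(f):=\mathbb Ee^{iS(f)}-e^{i\Gamma(f)-\Lambda(f,f)/2}\to0 .$$

For a polynomial $P$, every subsequence has a further subsequence along which $\Gamma(P)$ and $\Lambda(P,P)$ converge. Proposition 3 and the method of moments then give $\Delta(P)\to0$.

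For general $f$, we have $S(f)-S(P)=S(\chi(f-P))$ with probability tending to one. Proposition 4 and (14) give

$$\limsup|\Delta(f)|\le K_f\|f-P\|_{C^4(J)}\qquad\text{whenever }\|f-P\|_{C^4(J)}\le1 .$$

Letting $P\to f$ proves (a).

For (b), pass to subsequences along which $\Gamma_n$ and $\Lambda_n$ converge. The limit of $\Lambda_n$ is invertible, so (a) and Slutsky's lemma finish the proof. ∎

## 6. Agreement with the formulas of Xie and Johnstone

The proof of Theorem 1 is complete. This section is deterministic and translates (2) into the notation of [XJ].

Let $T_j=\sum_rl_{jr}^2\Sigma_r$ and $\ell_j=(l_{j1}^2,\dots,l_{jk}^2)^T$. Their fixed-point system is (1), with

$$\tilde g_2^{(r)}=\tfrac1N\operatorname{Tr}\Sigma_rM,\qquad -z\tilde g_1^{(r)}=\tfrac1N\sum_jl_{jr}^2b_j,\qquad\tilde b_j=b_j,\qquad\tilde R=M^{-1}.$$

They use the symmetric $k\times k$ matrices

$$\Xi_{rs}=\tfrac1N\operatorname{Tr}\big[\Sigma_rM(z)\Sigma_sM(w)\big],\qquad h_j=\tfrac1N\sum_{i<j}b_i(z)b_i(w)\ell_i\ell_i^T,\qquad h=h_{N+1}.$$

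We have $A_{ij}=N^{-1}\ell_i^T\Xi\,\ell_j\,b_j(z)b_j(w)$. So $h_j\Xi$ has the same nonzero eigenvalues as the leading $(j-1)\times(j-1)$ block of $A$. In particular,

$$L=-\log\det(I_k-h\Xi).$$

Their formulas require each $I-h_j\Xi$ to be invertible on the contours. We check this by the standard imaginary-part argument.

**Lemma 5.** *Let $\mathcal K\subset\mathbb C\setminus\mathcal I$ be compact. Then $M$ and the $b_j$ are $O(1)$ on $\mathcal K$. There is $\eta>0$, independent of the model, such that for $z,w\in\mathcal K$ every principal submatrix of $A(z,w)$ has spectral radius at most $1-\eta$.*

*Proof.* On the upper half-plane, $\operatorname{Im}\delta_j\ge0$ and $\operatorname{Im}(z\delta_j)\ge0$. So $M$ and $-b_j/z$ have positive imaginary part, and both behave like $-1/z$ at $i\infty$. By the Nevanlinna representation, they are Stieltjes transforms of positive measures of mass $I$ and $1$ respectively.

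The trace of the first measure is $\rho$, and (1) gives $\sum_j(-b_j/z)=\operatorname{Tr}M+(n-N)/z$. So all these measures are supported in $\mathcal I$. Hence $M$ and $b_j$ extend holomorphically off $\mathcal I$, and $M$, $b_j$ and $M^{-1}$ are $O(1)$ near $\mathcal K$.

By continuity we may assume that $z,w$ are not real. Discard the indices with $C_i=0$, whose rows and columns in $A$ vanish. Put $u_i(z)=\operatorname{Im}\delta_i(z)/\operatorname{Im}z$, so that $0<u_i\le K\operatorname{Tr}C_i$. Taking imaginary parts in (1),

$$u_i-\sum_jA_{ij}(z,\bar z)u_j=\operatorname{Tr}C_iMM^*\ge\|M^{-1}\|^{-2}\operatorname{Tr}C_i\ge\eta u_i .$$

Cauchy–Schwarz for the matrices $C_i^{1/2}MC_j^{1/2}$ gives $|A_{ij}(z,w)|^2\le A_{ij}(z,\bar z)A_{ij}(w,\bar w)$. A second application gives

$$\sum_j|A_{ij}(z,w)|\sqrt{u_j(z)u_j(w)}\le(1-\eta)\sqrt{u_i(z)u_i(w)} .$$

This weighted row-sum bound passes to principal submatrices. ∎

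Thus $|\det(I-h_j\Xi)|\ge\eta^k$, and $(I-h_j\Xi)^{-1}=O(1)$ by Cramer's rule.

**Covariance.** The system for $\tilde w_{jr}$ in [XJ] has the solution $(\tilde w_{jr})_r=\ell_j^T\Xi(I-h_j\Xi)^{-1}$. Their kernel is

$$\sigma_n^2=\partial_z\partial_w\sum_j\epsilon_j,\qquad\epsilon_j=\tfrac1N\,b_j(z)b_j(w)\,\ell_j^T\Xi(I-h_j\Xi)^{-1}\ell_j. \tag{15}$$

By the matrix determinant lemma, $1-\epsilon_j=\det(I-h_{j+1}\Xi)/\det(I-h_j\Xi)$. The product telescopes to $\prod_j(1-\epsilon_j)=e^{-L}$. Since $\epsilon_j=O(1/N)$, taking logarithms and using Cauchy's estimates gives $\sigma_n^2=\sigma^2+O(1/N)$ on the contours.

If the $j$th term is left out of $\tilde R$, as their notation $\tilde R_j$ suggests, then $\Xi$ changes by $O(1/N)$ and the conclusion is the same.

**Mean.** Take $w=z$. Put $\Sigma_0=I$, which defines the vector $\Xi_{\cdot0}=(\Xi_{s0})_{s=1}^k$. Set

$$G=(I-h\Xi)^{-1},\qquad\Theta_r=\big(\tfrac1N\operatorname{Tr}M\Sigma_aM\Sigma_cM\Sigma_r\big)_{a,c=1}^k,\qquad H_s=\tfrac1N\sum_jb_j^3l_{js}^2\ell_j\ell_j^T .$$

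The systems in [XJ] give $\zeta_1=\Xi G$, $\zeta_2=(I+\zeta_1h)\Theta_0$ and $\zeta_3^{\cdot\cdot r}=(I+\zeta_1h)\Theta_r$. Since $h(I+\zeta_1h)=Gh$, their quantities $\tilde d_{nr}$ are

$$\tilde d_r=\operatorname{Tr}(Gh\Theta_r)-\sum_{s=1}^k\operatorname{Tr}(GH_s\Xi)\,\Xi_{sr},\qquad0\le r\le k .$$

With $\tilde d=(\tilde d_1,\dots,\tilde d_k)^T$, their mean is

$$\mu_n=\tilde d_0+\tfrac Nn\,\nu^Th\,\Xi_{\cdot0},\qquad\text{where}\quad\nu=\tfrac nN\tilde d+\Xi h\nu. \tag{16}$$

That is, $\mu_n=\tilde d_0+\tilde d^{\,T}Gh\,\Xi_{\cdot0}$.

To compare this with $\mu$, put $\alpha=h\tilde g_2'\in\mathbb C^k$ and $\alpha_0=1$. Differentiating (1) gives $b_j'=-b_j^2\ell_j^T\tilde g_2'$ and $M'=\sum_{r=0}^k\alpha_rM\Sigma_rM$. Hence

$$(\tilde g_2^{(s)})'=\sum_{r=0}^k\Xi_{sr}\alpha_r,\qquad\Xi'=2\sum_{r=0}^k\alpha_r\Theta_r,\qquad h'=-2\sum_{s=1}^k(\tilde g_2^{(s)})'H_s .$$

The first identity gives $\alpha=Gh\,\Xi_{\cdot0}$. Therefore

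$$\mu=\tfrac12\operatorname{Tr}\big[G(h\Xi'+h'\Xi)\big]=\sum_{r=0}^k\alpha_r\tilde d_r=\mu_n .$$

**The three slips.** In [XJ], (15) is printed with $N^{-2}$ in place of $N^{-1}$. Formula (16) is printed with $n/N$ in place of $N/n$, and with $-\Xi h\nu$ in place of $+\Xi h\nu$.

The case $k=1$, $T_j=I$ shows that corrections are needed. There the printed kernel gives $2n/N^2$ for $\operatorname{Var}\operatorname{Tr}B$, whose true value is $2n/N$. The printed mean is $\tilde d_0\,[1+(n/N)^2h\Xi/(1+h\Xi)]$, whereas (16) gives $\tilde d_0/(1-h\Xi)$, which is the mean in [BS].

## 7. The nondegeneracy condition

**It cannot be dropped.** A constant $f$ gives $\Lambda_n=0$, but there are less trivial failures. Take $n=N$, $T_j=e_1e_1^T$ and $f(x)=(x-1)^2$, which satisfy the assumptions of [XJ]. The only nonzero eigenvalue of $B$ is distributed as $\chi_N^2/N$, so

$$N\big(\operatorname{Tr}f(B)-(n-1)\big)\Rightarrow2\chi_1^2 .$$

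By convergence of types, no centering and scaling of $\operatorname{Tr}f(B)$ has a standard normal limit.

**It holds in the moment applications.** Suppose that $\liminf N^{-1}\operatorname{Tr}[(\mathbb EB)^2]>0$, and that $1,f_1,\dots,f_l$ are linearly independent polynomials. Then the condition in (b) holds.

Indeed, each $\operatorname{Tr}A^q$ is a sum of terms $\phi(z)\phi(w)$, where $\phi$ has real coefficients. So each contributes a nonnegative amount to $\Lambda(P,P)$. Let $P$ have degree $d\ge1$ and leading coefficient $c$. By (6), the term $q=d$ contributes $2dc^2\operatorname{Tr}A_0^d$, where $A_0=(\operatorname{Tr}C_iC_j)_{ij}\succeq0$. Testing $A_0$ on the constant vector gives $\|A_0\|\ge N^{-1}\operatorname{Tr}[(\mathbb EB)^2]$. Hence every limit point of $\Lambda_n$ is positive definite.
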